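\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{remark}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\cv}{cv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\allowdisplaybreaks

\begin{document}

\title{Self-Normalized Inference under Arbitrary Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fixed-$b$ tests are not pivotal when the variance of a time series changes over the sample, and the available corrections estimate or resample the variance path. We show that for the self-normalized t-statistic $\tau$ of Kiefer, Vogelsang and Bunzel, a known critical value suffices. Under every variance path, its limiting null distribution satisfies $\PP(|\tau|>c)\le\exp(\sqrt3-c/2)$, and neither constant can be improved. A version of the bound holds in finite samples for Gaussian scale mixtures. We also determine the worst-case size of the test that uses the standard critical value: as the nominal level $\alpha$ tends to zero, it is asymptotic to $(e^{5/6}/2)\alpha\approx1.15\alpha$. This robustness is unusual. For every smaller Bartlett bandwidth, for the quadratic spectral kernel and for cosine projections, the ratio of worst-case size to nominal level diverges like a power of $1/\alpha$.

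\medskip
Key Words: Fixed-$b$, HAR, Heteroskedasticity, Nonstationarity

JEL: C12, C22
\end{abstract}

\section{Introduction}

The variability of economic and financial time series is rarely stable over long samples. Volatility trends, breaks and bursts are common, and they occur alongside serial correlation. Self-normalized and fixed-$b$ methods are now standard tools for dealing with serial correlation, but their critical values are derived under a constant long-run variance. It is well understood that this derivation fails when the variance moves. How much the tests can overreject as a result, and which critical value is valid whatever the variance does, have remained open. This paper addresses both questions.

We study the leading case of inference about a mean. Let
\begin{equation}\label{eq:model}
y_t=\mu+u_t,\qquad t=1,\dots,n,
\end{equation}
and write $\hat S_t=\sum_{l=1}^t(y_l-\bar y)$. The t-statistic of Kiefer, Vogelsang and Bunzel (2000), henceforth KVB, for the hypothesis $H_0:\mu=\mu_0$ is
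\begin{equation}\label{eq:tau}
\tau_n=\frac{\sqrt n(\bar y-\mu_0)}{\hat\sigma},\qquad \hat\sigma^2=n^{-2}\sum_{t=1}^n\hat S_t^2 .
\end{equation}
Up to a factor of two, $\hat\sigma^2$ is the Bartlett kernel estimator whose bandwidth is the fraction $b=1$ of the sample size (Kiefer and Vogelsang (2002, 2005)). The same normalization underlies Lobato (2001), the literature on self-normalization surveyed in Shao (2015), and the random scaling method of Lee, Liao, Seo and Shin (2022). Under stationarity and weak dependence, $\tau_n$ has a pivotal limit with two-sided 5\% critical value 6.747 (Abadir and Paruolo (1997)).

With time-varying variances, the limit depends on the entire variance path. Ibragimov and M\"uller (2010) point to this limitation, and Demetrescu, Hanck and Kruse (2016) and Casini (2024) derive the non-pivotal fixed-$b$ limits. One response is to learn the path from the data, by a bootstrap, a time transformation or nonparametric estimation, as in the latter two papers and in Zhao and Li (2013). Another is to change the statistic. Heinrichs and Dette (2021) and Heinrichs and Mies (2026) construct new self-normalizers for detecting changes in the mean of nonstationary series. Ibragimov and M\"uller (2010) apply the usual t-test to a small number of subsample estimates, and rely on the theorem of Bakirov and Sz\'ekely (2005) that this test is conservative under unequal variances at levels up to 8.3\%.

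The result of Bakirov and Sz\'ekely is the closest precedent for ours. It concerns a statistic that is symmetric in a finite number of observations. For other statistics, worst-case critical values have been found by numerical maximization, as in M\"uller and Watson (2022) and P\"otscher and Preinerstorfer (2025). The statistic (\ref{eq:tau}) depends on the order of the observations, and its nuisance parameter is an arbitrary measure on the unit interval. We are not aware of an earlier sharp bound on its size.

We obtain three results. (i) The limiting null rejection probability at critical value $c$ never exceeds $\exp(\sqrt3-c/2)$. No smoothness, boundedness or positivity of the variance path is needed, and both constants are best possible. (ii) With the standard critical value, the worst-case size divided by the nominal level $\alpha$ converges to $e^{5/6}/2\approx1.15$ as $\alpha\to0$. We exhibit variance paths that attain this limit, and show that under any \emph{fixed} non-constant path the standard test is conservative at all small enough levels. (iii) For the other leading fixed-smoothing tests, the worst-case size is at least $\alpha^\gamma$ for some $\gamma<1$ and all small $\alpha$. In particular, $b=1$ is the only Bartlett bandwidth in $(0,1]$ for which size is bounded by a multiple of the nominal level. We do not obtain the exact worst-case size at a given level. For the nominal 5\% KVB test, our bounds place it between 8.4\% and 19.4\%.

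The intuition is that uneven variance has two opposing effects. It lowers the effective number of observations, which makes small values of $\hat\sigma$ more likely. It also causes a large realization of $\bar y-\mu$ to accumulate unevenly over time, which raises $\hat\sigma$. We express the first effect by a determinant and the second by the solution of a boundary value problem, and derive an exact identity that links the two. For KVB the effects cancel to leading order. For the other estimators, the first effect can dominate.

Section 2 describes the resulting test. Section 3 sets up the limit problem and states two lemmas on which the analysis rests. Section 4 contains results (i) and (ii), and Section 5 contains result (iii). Section 6 turns to regressions and to the limits of the approach. The appendix gives the proofs.

\section{A volatility robust critical value}

The level-$\alpha$ test leaves the statistic (\ref{eq:tau}) unchanged and rejects when $|\tau_n|$ exceeds
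\begin{equation}\label{eq:cv}
\cv^*(\alpha)=\sqrt{12}+2\log(1/\alpha).
\end{equation}
The associated confidence interval is $\bar y\pm\cv^*(\alpha)\hat\sigma/\sqrt n$, and the p-value is the smaller of one and $\exp(\sqrt3-|\tau_n|/2)$. Rounded upward, the 10\%, 5\% and 1\% critical values are 8.07, 9.46 and 12.68.

\begin{remark}
There is no bandwidth, block length or number of groups to choose. Validity also does not require that the variance path can be estimated. A few observations may account for most of the variance, as happens with errors from a symmetric stable distribution.
\end{remark}

\begin{remark}
At the 5\% level the interval is 40\% longer than the standard KVB interval. Some of this increase is unavoidable: Remark \ref{rem:three} shows that no 5\% critical value below 7.8 is valid. As $\alpha\to0$, the ratio of the two lengths tends to one.
\end{remark}

\begin{remark}
The variance path is allowed to be random, provided it is independent of the standardized shocks. Corollary \ref{cor:size} gives the precise conditions.
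\end{remark}

\section{Large-sample analysis}

\subsection{Variance profiles}

Let $W$ be a standard Wiener process and $Z=W(1)$. A \emph{variance profile} is a probability measure $\nu$ on $[0,1]$, where $\nu[0,t]$ is the share of the total variance that accrues in the first fraction $t$ of the sample (cf.\ Cavaliere (2004)). Under nonstationary volatility, the scaled partial sums of $u_t$ converge to a multiple of $W_\nu(t)=W(\nu[0,t])$. For instance, if the long-run variance at rescaled time $t$ is $\sigma^2(t)$, then $\nu$ has a density proportional to $\sigma^2(t)$. Define
\begin{equation}\label{eq:p}
B_\nu(t)=W_\nu(t)-tZ,\qquad p_\nu(c)=\PP\Big(Z^2>c^2\int_0^1B_\nu(t)^2dt\Big),
\end{equation}
so that $p_\nu(c)$ is the null rejection probability in the limit problem. The subscript $0$ stands for the uniform profile. Thus $B_0$ is a Brownian bridge independent of $Z$, and the standard critical value solves $p_0(c)=\alpha$.

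\begin{lemma}\label{lem:lsc}
For any continuous functional $Q$ on $L^2[0,1]$, the map $\nu\mapsto\PP(Z^2>c^2Q(B_\nu))$ is lower semicontinuous under weak convergence.
\end{lemma}

\begin{remark}\label{rem:dense}
By the lemma, the supremum of the rejection probability is the same over every weakly dense set of profiles. We may therefore prove upper bounds for \emph{discrete} profiles, by which we mean those with finitely many atoms, all in $(0,1)$. For the same reason, restricting $\sigma^2(t)$ to be smooth and positive does not lower the worst-case size of any test in this paper.
\end{remark}

\subsection{A bound on the rejection probability}\label{sec:string}

Fix $c>0$, points $0<s_1<\dots<s_k<c$ and masses $m_1,\dots,m_k>0$, and let $m$ be the corresponding measure on $[0,c]$. Let $\psi_+$ and $\psi_-$ solve $\psi''=m\psi$, with $\psi_+=1$ on $[0,s_1]$ and $\psi_-=1$ on $[s_k,c]$. That is, both functions are continuous and piecewise linear, and their slopes jump by $m_j\psi_\pm(s_j)$ at $s_j$. Both are convex and positive, $\psi_+$ is nondecreasing and $\psi_-$ is nonincreasing. With primes denoting right derivatives, the Wronskian $\Delta=\psi_+'\psi_--\psi_+\psi_-'$ is a positive constant. Define the nonnegative functions
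\[
r_\pm=\pm\frac{\psi_\pm'}{\psi_\pm},\qquad
a_+(s)=\frac{\int_0^s\psi_+}{\psi_+(s)},\qquad
a_-(s)=\frac{\int_s^c\psi_-}{\psi_-(s)},
\]
and
\begin{equation}\label{eq:v}
v=\frac{(a_++a_-)\psi_+\psi_-}{\Delta}=\frac{a_++a_-}{r_++r_-}.
\end{equation}
Differentiation gives
\begin{equation}\label{eq:ode}
a_+'=1-r_+a_+,\qquad a_-'=r_-a_--1,\qquad v'=r_+v-a_+=a_--r_-v,
\end{equation}
and shows that $-v''+mv=1$, with $v'$ vanishing at $0$ and $c$. Finally, let
\[
\beta(N)=\frac{\sqrt N\,\Gamma(N/2)}{\sqrt\pi\,\Gamma((N+1)/2)}.
\]

\begin{lemma}\label{lem:bound}
Let $\nu$ be discrete with masses $\nu_j$ at $t_1<\dots<t_k$, and suppose $p_\nu(c)>0$. Then there is a $\lambda>0$ such that, with $s_j=ct_j$ and $m_j=\lambda\nu_j$,

(i) $\int_0^cv(s)ds=c$;

(ii) the weights $\rho_j=m_jv(s_j)/c$ are positive and sum to one, and $F(t)=\sum_j\rho_j\mathbf 1[t_j\le t]$ satisfies $\int_0^1(F(t)-t)^2dt\le c^{-2}$;

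(iii) $N=c\sum_j\rho_j/(a_+(s_j)+a_-(s_j))$ is at least one, and
\begin{equation}\label{eq:bound}
p_\nu(c)\le\frac{\beta(N)}{\sum_j\rho_j\sqrt{\psi_+(s_j)\psi_-(s_j)}}.
\end{equation}
Moreover, $\beta$ decreases on $[1,\infty)$ from $\beta(1)=1$ to the limit $\sqrt{2/\pi}$.
\end{lemma}

\begin{remark}
The proof starts from a formula of Bakirov and Sz\'ekely (2005): for independent standard normal $Z_i$ and $\eta_i>0$,
\begin{equation}\label{eq:BS}
\PP\Big(Z_0^2>\sum_{i=1}^q\eta_iZ_i^2\Big)=\frac1\pi\int_0^1\frac{x^{(q-1)/2}}{\sqrt{(1-x)\prod_{i=1}^q(x+\eta_i)}}\,dx .
\end{equation}
As in M\"uller and Watson (2022), the formula applies because the rejection region is defined by a quadratic form with a single positive eigenvalue. The constant $\lambda$ is the reciprocal of that eigenvalue, and $N$ plays the role of an effective number of observations.
\end{remark}

\subsection{An identity}

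The denominator of (\ref{eq:bound}) is controlled by two cubic polynomials,
\[
V(x)=\tfrac16x^3-\tfrac32x,\qquad g(x)=\tfrac12(x-1)^2(x+2).
\]
On $[0,\infty)$, $g\ge0$ and $V\ge V(\sqrt3)=-\sqrt3$.

\begin{lemma}\label{lem:id}
If $\int_0^cv=c$, then $\psi_+(s)\psi_-(s)=\exp(c+G(s))$ for all $s\in[0,c]$, where
\begin{align}
G(s)={}&V(a_+(s))+V(a_-(s))+\tfrac12\big(a_+(s)+a_-(s)\big)v(s)\notag\\
&+\int_0^sr_+\,g(a_+)+\int_s^cr_-\,g(a_-).\label{eq:G}
\end{align}
In particular, $G\ge-2\sqrt3$.
\end{lemma}

\begin{remark}
The two integrals in (\ref{eq:G}) are penalties for uneven variance. When $c$ is large, they stay bounded only if $a_\pm$ and $v$ are close to one on most of $[0,c]$. The first three terms of (\ref{eq:G}) then add up to approximately $-5/3$, which is the origin of the factor $e^{5/6}$ below.
\end{remark}

\begin{remark}
The Wronskian $\Delta$ is the functional determinant of the operator $-d^2/ds^2+m$, as in Gelfand and Yaglom (1960). Aldana, Caillau and Freitas (2020) treat extremal problems for such determinants by optimal control, under a norm constraint on the potential. Our constraint is instead on $\int v$.
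\end{remark}

\section{Size control of the self-normalized t-statistic}

\subsection{A uniform tail bound}

\begin{theorem}\label{thm:main}
For every variance profile $\nu$ and every $c>0$,
\begin{equation}\label{eq:main}
p_\nu(c)\le\exp(\sqrt3-c/2).
\end{equation}
If $p_\nu(c)\le\exp(C_0-C_1c)$ for all $\nu$ and $c$, then $C_1\le1/2$, and $C_1=1/2$ requires $C_0\ge\sqrt3$.
\end{theorem}

Equivalently, the limit of $|\tau_n|$ is stochastically dominated by $\sqrt{12}+\chi^2_2$. The next result translates this into statements about the test in model (\ref{eq:model}). Write $S_t=\sum_{l=1}^tu_l$, and interpret $|\tau_n|>c$ as $n(\bar y-\mu_0)^2>c^2\hat\sigma^2$.

\begin{corollary}\label{cor:size}
Suppose $H_0$ holds.

(i) (finite samples) Let $u_t=\sigma_t\varepsilon_t$, where the $\varepsilon_t$ are i.i.d.\ standard normal and independent of the otherwise arbitrary random vector $(\sigma_1,\dots,\sigma_n)$. Then for all $c>0$,
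\[
\PP(|\tau_n|>c)\le\exp\Big(\sqrt3-\frac{c}{2\sqrt{1+c^2/(12n^2)}}\Big).
\]

(ii) (large samples) Suppose that for some constants $d_n>0$, $d_n^{-1}(S_{\lfloor n\cdot\rfloor},S_n)\Rightarrow\sigma\,(W_\nu,Z)$ in $L^2[0,1]\times\mathbb R$, where the possibly random pair $(\sigma,\nu)$ is independent of $W$ and $\sigma>0$. Then $\limsup_n\PP(|\tau_n|>\cv^*(\alpha))\le\alpha$ for all $\alpha\in(0,1)$.
\end{corollary}

\begin{remark}
The finite-sample correction in part (i) is small. The critical value 9.5 gives size at most 5\% for all $n\ge30$. Part (i) covers independent errors from Student-t, Laplace and symmetric stable distributions with arbitrary scales, since these are Gaussian scale mixtures. Part (ii) allows for serial correlation.
\end{remark}

\subsection{Worst-case size with the standard critical value}

We now consider a researcher who ignores the changing variance. For $c>2$, let $\nu_c^*$ be obtained from the uniform profile by moving the mass in $[0,1/c]$ to the point $1/c$, and the mass in $[1-1/c,1]$ to the point $1-1/c$.

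\begin{theorem}\label{thm:sharp}
As $c\to\infty$,

(i) $p_0(c)\sim\sqrt{8/\pi}\,e^{-c/2}$, and
\[
\lim_{c\to\infty}\frac{\sup_\nu p_\nu(c)}{p_0(c)}=\lim_{c\to\infty}\frac{p_{\nu_c^*}(c)}{p_0(c)}=\frac{e^{5/6}}2;
\]

(ii) $\sup_{\nu\in\mathcal N}p_\nu(c)/p_0(c)\to0$ for every weakly closed set $\mathcal N$ of profiles that excludes the uniform profile.
\end{theorem}

\begin{remark}
By part (i), the smallest valid critical value exceeds the standard one by $5/3-2\log2+o(1)\approx0.28$ as $\alpha\to0$. In contrast to the setting of Bakirov and Sz\'ekely (2005), constant variance is not least favorable, even in the far tail. Asymptotically, the entire excess can be generated at the two ends of the sample.
\end{remark}

\begin{remark}
Part (ii) with $\mathcal N=\{\nu\}$ shows that any given break or trend in the variance makes the standard test conservative at small levels. This accords with the underrejections that Casini (2024) reports from simulations.
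\end{remark}

\begin{remark}\label{rem:three}
At conventional levels the worst-case ratio is larger than its limit. Let $\nu$ put mass $1/3$ on each of $1/6$, $1/2$ and $5/6$. Then $\int B_\nu^2=Z^2/108+(B_0(1/3)^2+B_0(2/3)^2)/3$, so $p_\nu(c)$ is given by (\ref{eq:BS}) with $q=2$ and $(\eta_1,\eta_2)=(1/9,1/27)/(c^{-2}-1/108)$. The weight $\pi^{-1}\sqrt{x/(1-x)}$ has mass $1/2$ and mean $3/4$, and Jensen's inequality yields
\[
p_\nu(c)\ge\tfrac12\big[(\tfrac34+\eta_1)(\tfrac34+\eta_2)\big]^{-1/2}.
\]
The right-hand side exceeds $0.084$ at $c=6.747$ and $0.05$ at $c=7.8$. In combination with Theorem \ref{thm:main}, the worst-case size of the nominal 5\% test thus lies between 8.4\% and 19.4\%, and the smallest valid 5\% critical value lies between 7.8 and 9.46.
\end{remark}

\section{Comparison with other fixed-smoothing tests}

Other fixed-smoothing t-tests reject in the limit problem when $Z^2>c^2Q(B_\nu)$ for some continuous quadratic form $Q$. We consider three families. For smooth $\phi$, $\int\phi\,dB$ stands for $-\int_0^1\phi'(t)B(t)dt$.

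\begin{itemize}
\item[(a)] The Bartlett kernel with bandwidth fraction $0<b<1$ (Kiefer and Vogelsang (2005)):
\[
Q(B)=b^{-1}\int_{\mathbb R}(B(t+b)-B(t))^2dt,\qquad B=0\text{ outside }[0,1].
\]
\item[(b)] Kernels with a compactly supported spectral window:
\[
Q(B)=\int_{\mathbb R}\Big|\int e^{i\omega t}dB(t)\Big|^2f(\omega)d\omega,
\]
where $f\ge0$ is even, bounded, compactly supported and bounded away from zero near the origin. This includes the quadratic spectral and Daniell kernels with any bandwidth fraction.
\item[(c)] The equal weighted cosine estimator with $q\ge1$ terms (M\"uller (2007), Lazarus, Lewis, Stock and Watson (2018)):
\[
Q(B)=\frac2q\sum_{j=1}^q\Big(\int\cos(j\pi t)dB(t)\Big)^2 .
\]
\end{itemize}
In each case, let $\cv(\alpha)$ be the standard critical value, which solves $\PP(Z^2>\cv(\alpha)^2Q(B_0))=\alpha$.

\begin{theorem}\label{thm:other}
For every test in (a), (b) and (c), there is a $\gamma<1$ such that
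\[
\sup_\nu\PP\big(Z^2>\cv(\alpha)^2Q(B_\nu)\big)\ge\alpha^\gamma
\]
for all sufficiently small $\alpha$. Any $\gamma>3/4$ may be used in (b), and any $\gamma>1/2$ in (c).
\end{theorem}

\begin{remark}
The profiles in the proof concentrate the variance on the nodes of a quadrature rule. The variance estimator then loses degrees of freedom, while $\bar y-\mu$ still appears to accumulate evenly. For example, take $q=3$ in (c) and let $\nu$ put equal mass on $1/4$ and $3/4$. The t-statistic is then distributed as $\sqrt{3/2}$ times a Cauchy variable, and the nominal 5\% test rejects with probability 23\%.
\end{remark}

\begin{remark}
The theorem holds the amount of smoothing fixed and lets $\alpha\to0$. It does not say that tests with small $b$ or large $q$ are badly distorted at the 5\% level.
\end{remark}

\section{Extensions and limitations}

The results carry over to one linear restriction in the regression $y_t=\mathbf x_t'\boldsymbol\delta+e_t$. Suppose that $n^{-1}\sum_{t\le nr}\mathbf x_t\mathbf x_t'\overset{p}{\to}r\boldsymbol\Sigma_x$ uniformly in $r$ with $\boldsymbol\Sigma_x$ nonsingular, and that $n^{-1/2}\sum_{t\le nr}\mathbf x_te_t$ converges weakly to a continuous mean-zero Gaussian process $\mathbf Y(r)$ with independent increments. For inference about $\mathbf w'\boldsymbol\delta$, replace $\bar y$ in (\ref{eq:tau}) by $\mathbf w'\hat{\boldsymbol\delta}$, and form $\hat S_t$ from $\mathbf w'\hat{\boldsymbol\Sigma}_x^{-1}\mathbf x_t\hat e_t$. The process $\mathbf w'\boldsymbol\Sigma_x^{-1}\mathbf Y$ is of the form $\sigma W_\nu$. The numerator of the t-statistic converges to $\sigma Z$, jointly with $n^{-1/2}\hat S_{\lfloor n\cdot\rfloor}\Rightarrow\sigma B_\nu$. As long as $\sigma>0$, Theorems \ref{thm:main} and \ref{thm:sharp} therefore apply.

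Three cases are not covered. If the second moments of the regressors also drift, the limit involves a second nuisance function (Casini (2024)). If the limiting variance profile depends on $W$, conditioning on it does not lead to (\ref{eq:p}). And for tests of several restrictions, the rejection region is no longer described by one quadratic form, so that (\ref{eq:BS}) is unavailable.

\appendix
\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{lem:lsc}:} If $\nu_n\to\nu$ weakly, then $\nu_n[0,t]\to\nu[0,t]$ for almost every $t$. Since $W$ has continuous paths, $B_{\nu_n}\to B_\nu$ in $L^2[0,1]$ almost surely. The event in question is defined by a strict inequality, so the claim follows from Fatou's lemma. $\blacksquare$

\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:bound}:} Let $\mathbf l$ be the $k\times1$ vector of ones, $\boldsymbol\Sigma=\diag(\nu_1,\dots,\nu_k)$, and let $\mathbf X\sim\mathcal N(\mathbf 0,\boldsymbol\Sigma)$ collect the jumps of $W_\nu$. Put $f_j(s)=\mathbf 1[s_j\le s]-s/c$, and let $\mathbf K$ have elements $\int_0^cf_if_j$. The $f_j$ are linearly independent, so $\mathbf K$ is positive definite. Since $Z=\mathbf l'\mathbf X$ and $\int_0^1B_\nu^2=\mathbf X'\mathbf K\mathbf X/c$,
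\[
p_\nu(c)=\PP\big(\mathbf X'(\mathbf l\mathbf l'/c-\mathbf K)\mathbf X>0\big).
\]
Let $\omega_0\ge\dots\ge\omega_q$, $q=k-1$, be the eigenvalues of $\boldsymbol\Sigma^{1/2}(\mathbf l\mathbf l'/c-\mathbf K)\boldsymbol\Sigma^{1/2}$. This is a rank one perturbation of a negative definite matrix, so $\omega_i<0$ for $i\ge1$, and $p_\nu(c)>0$ implies $\omega_0>0$. Hence $p_\nu(c)$ equals (\ref{eq:BS}) with $\eta_i=-\omega_i/\omega_0$. (For $q=0$, both sides of (\ref{eq:BS}) equal one.) The weighted arithmetic-geometric mean inequality gives $x+\eta\ge(1+\eta)x^{1/(1+\eta)}$. With $d=\sum_{i=1}^q\eta_i/(1+\eta_i)$, it follows that
\begin{equation}\label{eq:amgm}
p_\nu(c)\le\prod_{i=1}^q(1+\eta_i)^{-1/2}\;\frac1\pi\int_0^1\frac{x^{(d-1)/2}}{\sqrt{1-x}}dx .
\end{equation}

We next relate the eigenvalues to the quantities of Section \ref{sec:string}. For general $\lambda>0$, let $\mathbf M=\lambda\boldsymbol\Sigma=\diag(m_1,\dots,m_k)$, $\mathbf A=\mathbf M^{-1}+\mathbf K$, and
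\[
T(\lambda)=1/(\mathbf l'\mathbf A^{-1}\mathbf l),\qquad \Delta(\lambda)=\det\mathbf M\,\det\mathbf A\;\mathbf l'\mathbf A^{-1}\mathbf l .
\]
By the formula for the determinant of a rank one update,
\begin{equation}\label{eq:char}
\prod_{i=0}^q(1-\lambda\omega_i)=\det\mathbf M\,\det(\mathbf A-\mathbf l\mathbf l'/c)=\Delta(\lambda)\big(T(\lambda)-1/c\big).
\end{equation}

Consider $T$ first. Integrating $-v''+mv=1$ shows that the positive numbers $\rho_j=m_jv(s_j)/c$ sum to one and that $v'=c\sum_j\rho_jf_j$. Integration by parts yields
\[
(\mathbf K\boldsymbol\rho)_j=c^{-1}\int_0^cf_jv'=c^{-2}\int_0^cv-\rho_j/m_j .
\]
Thus $\mathbf A\boldsymbol\rho=(c^{-2}\int_0^cv)\mathbf l$. Together with $\mathbf l'\boldsymbol\rho=1$, this gives $\boldsymbol\rho=T\mathbf A^{-1}\mathbf l$ and
\begin{equation}\label{eq:T}
T=c^{-2}\int_0^cv=\boldsymbol\rho'\mathbf A\boldsymbol\rho,\qquad
U:=-\lambda\frac{dT}{d\lambda}=\sum_j\rho_j^2/m_j .
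\end{equation}

Now consider $\Delta(\lambda)$. Let $\mathbf e_j$ be the unit vectors, let $\mathbf E$ be the $k\times q$ matrix with columns $\mathbf e_j-\mathbf e_{j+1}$, and let $\mathbf H=\mathbf E'\mathbf K\mathbf E=\diag(s_2-s_1,\dots,s_k-s_{k-1})$. The matrix $\mathbf P=[\mathbf E,\mathbf e_k]$ has determinant one and $\mathbf P'\mathbf l=\mathbf e_k$. Cramer's rule for $\mathbf P'\mathbf A\mathbf P$ therefore gives $\det\mathbf A\;\mathbf l'\mathbf A^{-1}\mathbf l=\det(\mathbf E'\mathbf A\mathbf E)$, and
\[
\Delta(\lambda)=\det\mathbf M\,\det(\mathbf H+\mathbf E'\mathbf M^{-1}\mathbf E)=\det\mathbf H\,\det\mathbf J,\qquad \mathbf J=\mathbf M+\mathbf E\mathbf H^{-1}\mathbf E' .
\]
The matrix $\mathbf J$ is tridiagonal. Suppose $\phi$ is continuous, linear between the $s_j$, and constant on $[0,s_1]$ and on $[s_k,c]$. Then $\mathbf J$ maps $(\phi(s_i))_i$ to the vector whose $i$th element is $m_i\phi(s_i)$ minus the jump of $\phi'$ at $s_i$. Applying this to $\phi(s)=\psi_+(s\wedge s_j)\psi_-(s\vee s_j)$ shows that
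\[
(\mathbf J^{-1})_{ij}=\psi_+(s_i\wedge s_j)\psi_-(s_i\vee s_j)/\Delta,
\]
where $\Delta$ is the Wronskian. In particular $(\mathbf J^{-1})_{1k}=1/\Delta$. The cofactor formula gives $(\mathbf J^{-1})_{1k}=1/(\det\mathbf H\det\mathbf J)$, so $\Delta(\lambda)=\Delta$. Using (\ref{eq:v}),
\begin{equation}\label{eq:N}
\lambda\frac{d\log\Delta}{d\lambda}=\tr(\mathbf J^{-1}\mathbf M)=\Delta^{-1}\sum_jm_j\psi_+(s_j)\psi_-(s_j)=N .
\end{equation}

For a second expression for $N$, let $\mathbf C=\boldsymbol\Sigma^{1/2}\mathbf K\boldsymbol\Sigma^{1/2}$ and let $\mathbf z=\boldsymbol\Sigma^{1/2}\mathbf l$, a unit vector. Then $\Delta(\lambda)=\lambda\det(\mathbf I+\lambda\mathbf C)\,\mathbf z'(\mathbf I+\lambda\mathbf C)^{-1}\mathbf z=\lambda\prod_{i=1}^q(1+\lambda\gamma_i)$, where $0<\gamma_1\le\dots\le\gamma_q$ are the eigenvalues of the compression of $\mathbf C$ to $\mathbf z^\perp$. This is also the compression of $\mathbf C-\mathbf z\mathbf z'/c$, so $\gamma_i\le-\omega_i$ by Cauchy's interlacing theorem.

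Now set $\lambda=1/\omega_0$. Then $\lambda\gamma_i\le\eta_i$, so that
\[
1\le N=1+\sum_{i=1}^q\frac{\lambda\gamma_i}{1+\lambda\gamma_i}\le1+d .
\]
By (\ref{eq:char}), $T=1/c$. Part (i) follows from (\ref{eq:T}), and so does part (ii), because $c\int_0^1(F(t)-t)^2dt=\boldsymbol\rho'\mathbf K\boldsymbol\rho\le T$. Differentiating (\ref{eq:char}) at $\lambda=1/\omega_0$ gives $\prod_{i=1}^q(1+\eta_i)=\Delta U$. Replacing $d$ by $N-1$ in (\ref{eq:amgm}) and evaluating the beta integral, we find
\[
p_\nu(c)\le\beta(N)\,(\Delta NU)^{-1/2}.
\]
By (\ref{eq:T}), (\ref{eq:N}) and the Cauchy--Schwarz inequality, $\Delta NU\ge(\sum_j\rho_j\sqrt{\psi_+(s_j)\psi_-(s_j)})^2$, which proves (\ref{eq:bound}).

Finally, the digamma function $\Psi$ is concave and satisfies $\Psi(x+1)=\Psi(x)+1/x$. Thus $\Psi(x+\frac12)\ge\Psi(x)+1/(2x)$, which at $x=N/2$ says that $d\log\beta/dN\le0$. The limit of $\beta$ follows from Stirling's formula. $\blacksquare$

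\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:id}:} The functions $a_\pm$ and $v$ are continuous and piecewise smooth, and $a_+(0)=a_-(c)=0$. From (\ref{eq:ode}), $(va_+)'=v-a_+^2$ and $(va_-)'=a_-^2-v$. Hence
\begin{equation}\label{eq:split}
c=\int_0^cv=\int_0^sa_+^2+\int_s^ca_-^2+\big(a_+(s)+a_-(s)\big)v(s).
\end{equation}
Next, $g(x)=1+xV'(x)$, so (\ref{eq:ode}) also gives
\begin{equation}\label{eq:riccati}
r_+=\tfrac32-\tfrac12a_+^2+\big(V(a_+)\big)'+r_+\,g(a_+).
\end{equation}
Integrating over $[0,s]$,
\[
\log\psi_+(s)=\tfrac32s-\tfrac12\int_0^sa_+^2+V(a_+(s))+\int_0^sr_+\,g(a_+).
\]
By reflection, the analogous formula holds for $\log\psi_-(s)$ on $[s,c]$. Adding the two and substituting (\ref{eq:split}) yields (\ref{eq:G}). The first two terms of (\ref{eq:G}) are each at least $-\sqrt3$, and the others are nonnegative. $\blacksquare$

\bigskip
The lower bounds in Theorems \ref{thm:main} and \ref{thm:sharp} use the following calculation.

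\begin{lemma}\label{lem:tail}
Let $c\to\infty$ and let $\delta=\delta(c)\ge0$ satisfy $c\delta\to z<\infty$. Then
\[
\PP\Big(Z^2>c^2\int_\delta^{1-\delta}B_0(t)^2dt\Big)\sim\sqrt{8/\pi}\;\frac{e^z}{1+z}\,e^{-c/2}.
\]
\end{lemma}

\begin{proof}
For a nonnegative step function $\phi$, $\EE\exp(-\frac12\int\phi B_0^2)=y(1)^{-1/2}$, where $y''=\phi y$, $y(0)=0$ and $y'(0)=1$ (Gelfand and Yaglom (1960); also see Revuz and Yor (1999), Chapter XI). With $\ell=1-2\delta$, this gives
\[
\Lambda(\kappa):=\EE\exp\Big(-\frac{\kappa^2}2\int_\delta^{1-\delta}B_0^2\Big)=\big[2\delta\cosh(\kappa\ell)+(\kappa^{-1}+\kappa\delta^2)\sinh(\kappa\ell)\big]^{-1/2}.
\]
Craig's (1991) formula states that $\PP(Z^2>w)=\frac2\pi\int_0^{\pi/2}\exp(-w/(2\sin^2\theta))d\theta$. Using the independence of $Z$ and $B_0$ and substituting $c/\sin\theta=c+x$, the probability of interest equals
\[
\frac2\pi\int_0^\infty\frac{c\,\Lambda(c+x)}{(c+x)\sqrt{2cx+x^2}}\,dx .
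\]
For fixed $x$, $\Lambda(c+x)\sim\sqrt{2c}\,e^{-(c+x)/2}e^z/(1+z)$. Since $\Lambda(\kappa)^2\le\kappa/\sinh(\kappa\ell)$, the integrand multiplied by $e^{c/2}$ is at most a constant times $\sqrt{1+1/x}\,e^{-x/4}$ for large $c$. The result follows from dominated convergence and $\int_0^\infty x^{-1/2}e^{-x/2}dx=\sqrt{2\pi}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}:} For discrete $\nu$ with $p_\nu(c)>0$, Lemmas \ref{lem:bound} and \ref{lem:id} give
\begin{equation}\label{eq:key}
e^{c/2}p_\nu(c)\le\frac{\beta(N)}{\sum_j\rho_je^{G(s_j)/2}}\le e^{\sqrt3}.
\end{equation}
Lemma \ref{lem:lsc} extends the bound to all $\nu$. Lemma \ref{lem:tail} with $\delta=0$ shows that $C_1\le1/2$. If $\nu$ is the point mass at $1/2$, then $\int B_\nu^2=Z^2/12$, so $p_\nu(c)=1$ for all $c<\sqrt{12}$. With $C_1=1/2$, this forces $C_0\ge\sqrt3$. $\blacksquare$

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:size}:} Under $H_0$, $\hat S_t=S_t-(t/n)S_n$, and $|\tau_n|>c$ is the event $S_n^2>c^2n^{-1}\sum_t\hat S_t^2$.

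(i) Condition on $(\sigma_1,\dots,\sigma_n)$. If all $\sigma_t$ vanish, the test does not reject. Otherwise, normalize $\sum_t\sigma_t^2=1$ and let $\nu$ put mass $\sigma_t^2$ on $(t-\frac12)/n$. We may then identify $S_t$ with $W_\nu(t/n)$ and $S_n$ with $Z$. For $x\in[0,1]$ with $|x-t/n|<1/(2n)$, we have $B_\nu(x)=\hat S_t+(t/n-x)Z$. Since $\hat S_0=\hat S_n=0$,
\[
\int_0^1B_\nu^2=n^{-1}\sum_{t=1}^n\hat S_t^2+\frac{Z^2}{12n^2}.
\]
The conditional rejection probability is thus $p_\nu(c/\sqrt{1+c^2/(12n^2)})$, and Theorem \ref{thm:main} applies.

(ii) We have $n^{-1}\sum_t\hat S_t^2=\int_0^1(S_{\lfloor nx\rfloor}-n^{-1}\lfloor nx\rfloor S_n)^2dx$. By the continuous mapping and portmanteau theorems, $\limsup_n\PP(|\tau_n|>c)\le\PP(Z^2\ge c^2\int B_\nu^2)$. Since $Z\ne0$ almost surely, this is at most $\EE[p_\nu(c')]\le\exp(\sqrt3-c'/2)$ for all $0<c'<c$. Now let $c'\uparrow c=\cv^*(\alpha)$. $\blacksquare$

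\bigskip
The upper bounds in Theorem \ref{thm:sharp} rest on the next lemma.

\begin{lemma}\label{lem:stab}
Let $c_n\to\infty$, and let $\nu_n$ be discrete profiles with $e^{c_n/2}p_{\nu_n}(c_n)\ge\delta$ for some fixed $\delta>0$. Then

(i) $\limsup_ne^{c_n/2}p_{\nu_n}(c_n)\le\sqrt{2/\pi}\,e^{5/6}$;

(ii) $\nu_n$ converges weakly to the uniform profile.
\end{lemma}

\begin{proof}
We suppress the index $n$ and regard the weights $\rho_j$ of Lemma \ref{lem:bound} as a probability measure $\rho$ on $[0,c]$. Fix $\epsilon\in(0,1/4)$. Constants $C$ may depend on $\epsilon$ and $\delta$, but not on $n$.

\emph{Step 1: Bounded penalties.} Since $F$ is monotone, Lemma \ref{lem:bound} (ii) implies that $F(t)\to t$ uniformly. Hence, uniformly over intervals $I\subset[0,c]$,
\begin{equation}\label{eq:unif}
\rho(I)=|I|/c+o(1).
\end{equation}
By (\ref{eq:key}), $\sum_j\rho_je^{G(s_j)/2}\le1/\delta$. For large $n$, there are thus points $s^-\le\epsilon c$ and $s^+\ge(1-\epsilon)c$ with $G(s^\pm)\le C$. All terms in (\ref{eq:G}) are bounded below, so each of them is bounded above at these points. In particular,
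\begin{equation}\label{eq:pen}
a_+(s^+)\le C,\qquad\int_0^{s^+}r_+\,g(a_+)\le C .
\end{equation}
From (\ref{eq:ode}), $\frac13((a_+-1)^3)'=(a_+-1)^2(1-r_+a_+)\ge(a_+-1)^2-2r_+g(a_+)$. Integrating this over $[0,s^+]$ and over $[s,s^+]$ gives
\begin{equation}\label{eq:L2}
\int_0^{s^+}(a_+-1)^2\le C,\qquad\sup_{s\le s^+}a_+(s)\le C .
\end{equation}
The mirror images of (\ref{eq:pen}) and (\ref{eq:L2}) hold for $a_-$ and $r_-$ on $[s^-,c]$.

\emph{Step 2: A local statement.} We claim that for each $\zeta>0$ there is an $\eta>0$, depending only on $\zeta$, with the following property. If $s\in[2,c-2]$ and
\begin{equation}\label{eq:good}
\int_{s-2}^{s+2}(a_+-1)^2\le\eta,
\end{equation}
then $a_+(s)$ and both one-sided values of $r_+$ at $s$ are within $\zeta$ of one. To see this, consider any sequence of masses and points $s$ along which the integral in (\ref{eq:good}) tends to zero. Recall that $a_+'\le1$. If $|a_+-1|\ge y$ at some point of $[s-1,s+1]$, where $0<y\le1$, then $|a_+-1|\ge y/2$ on an adjacent interval of length $y/2$. Thus $a_+\to1$ uniformly on $[s-1,s+1]$. The logarithmic derivative of $\int_0^s\psi_+$ is $1/a_+$, so for $|x|\le1$,
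\[
\frac{\psi_+(s+x)}{\psi_+(s)}=\frac{a_+(s)}{a_+(s+x)}\exp\Big(\int_s^{s+x}\frac1{a_+}\Big)\to e^x .
\]
The left-hand side is convex in $x$, so its one-sided derivatives at zero converge to one. This proves the claim. The same statement holds for $a_-$ and $r_-$.

\emph{Step 3: Part (i).} Among the points of $[2,s^+-2]$ that violate (\ref{eq:good}), choose a maximal subset with mutual distances larger than four. By (\ref{eq:L2}), it has at most $C/\eta$ elements. The violating points are therefore covered by at most $C/\eta$ intervals of length eight. Their Lebesgue measure is bounded, and their $\rho$-measure tends to zero by (\ref{eq:unif}). The same is true for $a_-$ on $[s^-+2,c-2]$.

Consequently, $a_\pm$ and $r_\pm$ are all within $\zeta$ of one on a set of $\rho$-measure at least $1-2\epsilon-o(1)$. On this set, $v=1+O(\zeta)$ by (\ref{eq:v}), and $G\ge2V(1)+1-O(\zeta)=-5/3-O(\zeta)$. It also follows that $N=c\int(a_++a_-)^{-1}d\rho\to\infty$. By (\ref{eq:key}),
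\[
\limsup_ne^{c/2}p_\nu(c)\le\sqrt{2/\pi}\;\frac{e^{5/6+O(\zeta)}}{1-2\epsilon}.
\]
Let $\zeta\to0$ and then $\epsilon\to0$.

\emph{Step 4: Part (ii).} For $s\le s^+-1$, convexity of $\psi_+$ and (\ref{eq:riccati}) give
\[
\log(1+r_+(s))\le\int_s^{s+1}r_+\le\tfrac32+V(a_+(s+1))-V(a_+(s))+\int_s^{s+1}r_+\,g(a_+)\le C,
\]
where the last inequality uses (\ref{eq:pen}) and (\ref{eq:L2}). So $r_+$ is bounded on $[0,2c/3]$ for large $n$. By Step 3, for each $\zeta$ it is within $\zeta$ of one on this interval outside a set of bounded Lebesgue measure. Since $dr_+=dm-r_+^2ds$,
\[
m[0,s]=r_+(s)+\int_0^sr_+^2=s+o(c)\qquad\text{uniformly in }s\le2c/3 .
\]
By reflection, $m[s,c]=c-s+o(c)$ uniformly in $s\ge c/3$. Hence $\nu[0,t]=m[0,ct]/m[0,c]\to t$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:sharp}:} (i) The expression for $p_0$ is Lemma \ref{lem:tail} with $\delta=0$. By Remark \ref{rem:dense} and Lemma \ref{lem:stab} (i), $\limsup_{c\to\infty}e^{c/2}\sup_\nu p_\nu(c)\le\sqrt{2/\pi}\,e^{5/6}$.

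Under $\nu_c^*$, $B_\nu(t)$ equals $-tZ$ for $t<1/c$, equals $(1-t)Z$ for $t\ge1-1/c$, and equals $B_0(t)$ in between. Therefore
\[
p_{\nu_c^*}(c)=\PP\Big(Z^2>\tilde c^{\,2}\int_{1/c}^{1-1/c}B_0^2\Big),\qquad\tilde c=c\Big(1-\frac2{3c}\Big)^{-1/2}=c+\frac13+o(1).
\]
Lemma \ref{lem:tail} with $z=1$ yields $e^{c/2}p_{\nu_c^*}(c)\to\sqrt{8/\pi}\,(e/2)e^{-1/6}=\sqrt{2/\pi}\,e^{5/6}$, which matches the upper bound.

(ii) If the claim fails, there are $\delta>0$, $c_n\to\infty$ and $\nu_n\in\mathcal N$ with $e^{c_n/2}p_{\nu_n}(c_n)\ge2\delta$. By Lemma \ref{lem:lsc}, there are discrete $\tilde\nu_n$ within L\'evy distance $1/n$ of $\nu_n$ with $e^{c_n/2}p_{\tilde\nu_n}(c_n)\ge\delta$. By Lemma \ref{lem:stab} (ii), $\tilde\nu_n$ converges to the uniform profile, and hence so does $\nu_n$. This is impossible because $\mathcal N$ is closed. $\blacksquare$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:other}:} We begin with two general facts. Let $X$ be a mean-zero Gaussian element of $L^2[0,1]$ that is independent of $Z$. Then $Q(X)$ is distributed as $\sum_j\gamma_jZ_j^2$ for some $\gamma_1\ge\gamma_2\ge\dots\ge0$. Define
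\[
D_X(\lambda)=-2\log\EE e^{-\lambda Q(X)/2}=\sum_j\log(1+\lambda\gamma_j).
\]
First, for each $\epsilon>0$ there is a $C_\epsilon>0$ such that $C_\epsilon e^{-(1+\epsilon)w/2}\le\PP(Z^2>w)\le e^{-w/2}$ for all $w\ge0$. Hence
\begin{equation}\label{eq:lap}
C_\epsilon e^{-D_X((1+\epsilon)\lambda)/2}\le\PP(Z^2>\lambda Q(X))\le e^{-D_X(\lambda)/2}.
\end{equation}
Second, let $X^\circ$ have the law of $X$ conditional on $n_0$ linear functionals being zero. Then interlacing of eigenvalues gives
\begin{equation}\label{eq:pin}
D_{X^\circ}(\lambda)\le D_X(\lambda)\le D_{X^\circ}(\lambda)+n_0\log(1+\lambda\EE Q(X)).
\end{equation}
Below, $c=\cv(\alpha)$, which diverges as $\alpha\to0$.

\medskip
\emph{Case (a).} Let $k=\lfloor1/b\rfloor$. Split $[0,b)$ into the interval $I=[0,1-kb)$, with $k_I=k+1$, and the interval $I=[1-kb,b)$, with $k_I=k$, discarding the first if it is empty. The translates $I+jb$, $0\le j<k_I$, partition $[0,1)$. For $s\in I$, let $\mathbf B_s=(B(s+jb))_{j=0}^{k_I-1}$. Then
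\[
Q(B)=b^{-1}\sum_I\int_I\mathbf B_s'\mathbf L_{k_I}\mathbf B_s\,ds,
\]
where $\mathbf L_k$ is the $k\times k$ tridiagonal matrix with $2$ on the diagonal and $-1$ next to it. Let $\xi_{I,j}>0$ be the square roots of the eigenvalues of $\mathbf L_{k_I}/b$, and put $A_p=\sum_{I,j}|I|\,\xi_{I,j}^p$. For each $I$, the $\xi_{I,j}^2$ have average $2/b$, so Chebyshev's sum inequality gives
\begin{equation}\label{eq:cheb}
A_3\ge(2/b)A_1>2A_1 .
\end{equation}

Condition $B_0$ to vanish at the endpoints of all translates. On each $I$, $\mathbf B_s$ is then a vector of independent Brownian bridges, and these vectors are independent across $I$. After diagonalizing $\mathbf L_{k_I}$, the pair $(I,j)$ contributes $\log(\sinh(x)/x)$ with $x=c|I|\xi_{I,j}$ to $D_{B_0^\circ}(c^2)$. By (\ref{eq:lap}) and (\ref{eq:pin}),
\begin{equation}\label{eq:alpha}
\alpha\le\exp(-A_1c/2+o(c)).
\end{equation}

Now fix a small $\theta>0$. Divide $I$ and each of its translates into $n_I=\lceil c|I|/\theta\rceil$ cells of length $h_I=|I|/n_I\le\theta/c$. Let $\nu$ move the Lebesgue measure of each cell to its midpoint. Then $\nu[0,t]$ is the cell endpoint nearest to $t$, and
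\[
B_\nu=X+Zf,\qquad X(t)=B_0(\nu[0,t]),\qquad f(t)=\nu[0,t]-t,
\]
with $X$ independent of $Z$. For $s\in I$, $f(s+jb)$ does not depend on $j$, and the elements of $\mathbf L_k$ sum to two. Therefore $Q(f)=(2/b)\sum_I|I|h_I^2/12\le\theta^2/(6c^2)$.

On the interval of length $h_I$ centered at an interior cell endpoint of a translate, $X$ is constant and $f$ integrates to zero. In the cross term of $Q(X+Zf)$, we may thus replace $f$ by its restriction $f^*$ to the half cells at the ends of the translates, and $Q(f^*)=O(c^{-3})$. By the Cauchy--Schwarz inequality, for every small $\epsilon>0$ and all large $c$,
\[
Q(B_\nu)\le(1+\epsilon)Q(X)+c^{-2}(\theta^2/6+\epsilon)Z^2 .
\]
By (\ref{eq:lap}), the rejection probability under $\nu$ is then at least $C_\epsilon\exp(-D_X(\kappa^2c^2)/2)$, where $\kappa=(1+\epsilon)/\sqrt{1-\theta^2/6-\epsilon}$.

Condition again on $B_0$ vanishing at the endpoints of the translates, and diagonalize. The pair $(I,j)$ now corresponds to $\xi_{I,j}^2h_I$ times the sum of squares of a Gaussian vector with precision matrix $\mathbf L_{n_I-1}/h_I$. Its contribution to $D_{X^\circ}(\kappa^2c^2)$ is
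\[
\log\frac{\det(\mathbf L_{n_I-1}+(\kappa c\,\xi_{I,j}h_I)^2\mathbf I)}{\det\mathbf L_{n_I-1}}=\log\frac{\sinh(n_Iy)}{n_I\sinh y}\le n_Iy,\qquad y=2\arsinh\frac{\kappa c\,\xi_{I,j}h_I}2 .
\]
Since $\EE Q(X)\le1/b$, the last term in (\ref{eq:pin}) is $O(\log c)$. Letting $\epsilon\to0$, we conclude that the rejection probability is at least $\exp(-A(\theta)c/2-o(c))$, where
\[
A(\theta)=\frac2\theta\sum_{I,j}|I|\arsinh\frac{\theta\,\xi_{I,j}}{2\sqrt{1-\theta^2/6}}=A_1+\frac{2A_1-A_3}{24}\,\theta^2+O(\theta^4).
\]
By (\ref{eq:cheb}), $A(\theta)<A_1$ for small $\theta$. In view of (\ref{eq:alpha}), the claim holds for any $\gamma>A(\theta)/A_1$.

\medskip
\emph{Case (b).} Let the spectral window be supported in $[-\Omega,\Omega]$, and let $J=\lceil\log c/\log\log c\rceil$, so that $J\log J\sim\log c$. For fixed $\omega_0>0$, the $j$th eigenvalue of the kernel $\sin(\omega_0(s-t))/(s-t)$ on $[0,1]$ is $\exp(-(2+o(1))j\log j)$ (Widom (1964)). The operator with kernel $\int e^{i\omega(s-t)}f(\omega)d\omega$ dominates a positive multiple of such an operator, and the eigenvalues associated with $Q(B_0)$ are those of its compression to the functions with mean zero. Hence $\gamma_j\ge\exp(-(2+o(1))j\log j)$. It follows that $D_{B_0}(c^2)\ge\sum_{j\le J}\log(c^2\gamma_j)\ge(1+o(1))J\log c$, and
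\begin{equation}\label{eq:alphab}
\alpha\le\exp\big(-(\tfrac12+o(1))J\log c\big).
\end{equation}

Fix $x\in(1/2,1)$, and let $\nu$ be the Gauss--Legendre rule on $[0,1]$ with $k=\lceil xJ\rceil$ nodes $t_l$ and weights $\nu_l$. It integrates polynomials of degree less than $2k$ exactly. By Taylor's theorem, for $|\omega|\le\Omega$,
\[
\Big|\int e^{i\omega t}(d\nu-dt)\Big|\le2\Omega^{2k}/(2k)!=c^{-2x+o(1)}=o(1/c).
\]
With $X(t)=B_0(\nu[0,t])$ as before, we obtain $Q(B_\nu)\le2Q(X)+o(c^{-2})Z^2$. For large $c$, the rejection probability is thus at least $\PP(Z^2>4c^2Q(X))$, and by (\ref{eq:lap}) this is at least a constant times $\exp(-D_X(8c^2)/2)$.

The jumps of $X$ are $\sqrt{\nu_l}\,z_l$, where $\mathbf z$ is standard normal on a hyperplane of $\mathbb R^k$. On the subspace where $\sum_l\sqrt{\nu_l}\,z_lt_l^p=0$ for all $0\le p<j$, Taylor's theorem gives $|\int e^{i\omega t}dX|\le\|\mathbf z\|\Omega^j/j!$ for $|\omega|\le\Omega$. So $Q(X)$ has at most $k$ nonzero eigenvalues, and $\gamma_{j+1}\le C\Omega^{2j}/(j!)^2$. Since $\log k!\sim x\log c$,
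\[
D_X(8c^2)\le\sum_{j<k}\big(2\log c-2\log j!\big)+o(J\log c)=(2x-x^2+o(1))J\log c .
\]
Comparison with (\ref{eq:alphab}) proves the claim for any $\gamma>2x-x^2$, and $2x-x^2\to3/4$ as $x\downarrow1/2$.

\medskip
\emph{Case (c).} Under the uniform profile the t-statistic has a Student-t distribution with $q$ degrees of freedom, so $\alpha$ is of exact order $c^{-q}$. Let $k=\lfloor q/2\rfloor+1$, and let $\nu$ put mass $1/k$ on each of the points $(l-\frac12)/k$, $l=1,\dots,k$. Then $\int\cos(j\pi t)d\nu=0$ for $1\le j\le2k-1$, and $q\le2k-1$. Hence $Q(B_\nu)=Q(X)$ with $X(t)=B_0(\nu[0,t])$. This is independent of $Z$ and is at most a constant times a $\chi^2_{k-1}$ variable. The rejection probability is therefore at least a constant times $c^{-(k-1)}$, and $k-1\le q/2$. $\blacksquare$

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}
\setlength{\leftskip}{1.5em}
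\setlength{\parskip}{3pt}

\noindent\hspace*{-1.5em}Abadir, K. M., and P. Paruolo (1997): ``Two Mixed Normal Densities from Cointegration Analysis,'' \emph{Econometrica}, 65, 671--680.

Aldana, C. L., J.-B. Caillau, and P. Freitas (2020): ``Maximal Determinants of Schr\"odinger Operators on Bounded Intervals,'' \emph{Journal de l'\'Ecole polytechnique -- Math\'ematiques}, 7, 803--829.

Bakirov, N. K., and G. J. Sz\'ekely (2005): ``Student's t-Test for Gaussian Scale Mixtures,'' \emph{Zapiski Nauchnyh Seminarov POMI}, 328, 5--19.

Casini, A. (2024): ``The Fixed-$b$ Limiting Distribution and the ERP of HAR Tests under Nonstationarity,'' \emph{Journal of Econometrics}, 238, 105625.

Cavaliere, G. (2004): ``Unit Root Tests under Time-Varying Variances,'' \emph{Econometric Reviews}, 23, 259--292.

Craig, J. W. (1991): ``A New, Simple and Exact Result for Calculating the Probability of Error for Two-Dimensional Signal Constellations,'' \emph{IEEE MILCOM Conference Record}, 571--575.

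Demetrescu, M., C. Hanck, and R. Kruse (2016): ``Fixed-$b$ Inference in the Presence of Time-Varying Volatility,'' CREATES Research Paper 2016-1.

Gelfand, I. M., and A. M. Yaglom (1960): ``Integration in Functional Spaces and Its Applications in Quantum Physics,'' \emph{Journal of Mathematical Physics}, 1, 48--69.

Heinrichs, F., and H. Dette (2021): ``A Distribution Free Test for Changes in the Trend Function of Locally Stationary Processes,'' \emph{Electronic Journal of Statistics}, 15, 3762--3797.

Heinrichs, F., and F. Mies (2026): ``Self-Normalised Change Point Tests That Remain Pivotal under Non-Stationarity,'' arXiv:2610.39404.

Ibragimov, R., and U. K. M\"uller (2010): ``t-Statistic Based Correlation and Heterogeneity Robust Inference,'' \emph{Journal of Business and Economic Statistics}, 28, 453--468.

Kiefer, N. M., and T. J. Vogelsang (2002): ``Heteroskedasticity-Autocorrelation Robust Standard Errors Using the Bartlett Kernel without Truncation,'' \emph{Econometrica}, 70, 2093--2095.

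Kiefer, N. M., and T. J. Vogelsang (2005): ``A New Asymptotic Theory for Heteroskedasticity-Autocorrelation Robust Tests,'' \emph{Econometric Theory}, 21, 1130--1164.

Kiefer, N. M., T. J. Vogelsang, and H. Bunzel (2000): ``Simple Robust Testing of Regression Hypotheses,'' \emph{Econometrica}, 68, 695--714.

Lazarus, E., D. J. Lewis, J. H. Stock, and M. W. Watson (2018): ``HAR Inference: Recommendations for Practice,'' \emph{Journal of Business and Economic Statistics}, 36, 541--559.

Lee, S., Y. Liao, M. H. Seo, and Y. Shin (2022): ``Fast and Robust Online Inference with Stochastic Gradient Descent via Random Scaling,'' \emph{Proceedings of the AAAI Conference on Artificial Intelligence}, 36, 7381--7389.

Lobato, I. N. (2001): ``Testing That a Dependent Process Is Uncorrelated,'' \emph{Journal of the American Statistical Association}, 96, 1066--1076.

M\"uller, U. K. (2007): ``A Theory of Robust Long-Run Variance Estimation,'' \emph{Journal of Econometrics}, 141, 1331--1352.

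M\"uller, U. K., and M. W. Watson (2022): ``Spatial Correlation Robust Inference,'' \emph{Econometrica}, 90, 2901--2935.

P\"otscher, B. M., and D. Preinerstorfer (2025): ``Valid Heteroskedasticity Robust Testing,'' \emph{Econometric Theory}, 41, 249--301.

Revuz, D., and M. Yor (1999): \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer.

Shao, X. (2015): ``Self-Normalization for Time Series: A Review of Recent Developments,'' \emph{Journal of the American Statistical Association}, 110, 1797--1817.

Widom, H. (1964): ``Asymptotic Behavior of the Eigenvalues of Certain Integral Equations. II,'' \emph{Archive for Rational Mechanics and Analysis}, 17, 215--229.

Zhao, Z., and X. Li (2013): ``Inference for Modulated Stationary Processes,'' \emph{Bernoulli}, 19, 205--227.
\par
\endgroup

\end{document}
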